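\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\title{Limit laws for descents in random linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of descents in a uniformly chosen linear extension of a poset with $n$ elements and height $h$. Its generating polynomial need not be real-rooted, but is conjectured to be log-concave. We prove an asymptotic form of the conjecture: if $h/n$ stays away from $1$, the distribution is within $o(1)$ of a log-concave one in total variation. The limit need not be normal. For every graded poset we prove a Berry--Esseen bound of the optimal order $1/\sqrt{n-h}$. For arbitrary posets we show that the worst-case error of the normal approximation is of order $n^{-1/2}+(h/n)^{3/2}$. The proofs rest on a Bochner identity for adjacent transpositions.
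\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $P$ be a partial order on $\{1,\dots,n\}$ that is not a chain and is naturally labelled, meaning that $x<_P y$ implies $x<y$. A linear extension of $P$ is a permutation $\pi=\pi_1\cdots\pi_n$ in which $x$ precedes $y$ whenever $x<_P y$. Let $D$ be the number of descents $\pi_i>\pi_{i+1}$ of a uniformly chosen linear extension, and let $\mu$ and $\sigma^2$ be its mean and variance. The \textit{height} $h$ is the largest size of a chain in $P$, and $P$ is \textit{graded} if all its maximal chains have $h$ elements.

If $P$ is an antichain, $D$ counts the descents of a random permutation. \"Ozdemir \cite{Oz} obtained the Berry--Esseen theorem for this case from a martingale, and carried the method over to other statistics with suitable recurrence relations. He points to posets as a general source of such distributions. Indeed, the polynomial $W_P(t)=\sum_\pi t^{\mathrm{des}(\pi)}$ satisfies
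\begin{equation*}
\frac{W_P(t)}{(1-t)^{n+1}}=\sum_{k\geq 0}\#\bigl\{\text{order-preserving maps } P\to\{0,\dots,k\}\bigr\}\,t^k,
\end{equation*}
so it is the $h^*$-polynomial of the order polytope \cite{St86}. For a general poset no such recurrence is at hand. Neggers \cite{Ne} conjectured that $W_P$ has only real roots, which would give asymptotic normality by Harper's method \cite{Ha}. Br\"and\'en \cite{Br1} disproved Stanley's extension of this conjecture to arbitrary labellings, and Stembridge \cite{Ste} disproved the original. The weaker conjecture that the coefficients of $W_P$ are log-concave \cite{Bre} is, as far as we know, open. Our main result is that it holds asymptotically.

\begin{theorem}\label{main}
Fix $\epsilon>0$ and consider a sequence of posets with $n\to\infty$ and $h\leq(1-\epsilon)n$. Then $\sigma^2$ is of order $n$, and every subsequence has a further subsequence along which
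\begin{equation*}
\sum_{k\in\mathbb{Z}}\left|\Pb(D=k)-\frac1\sigma\,\rho\left(\frac{k-\mu}{\sigma}\right)\right|\to0
\end{equation*}
for some log-concave probability density $\rho$. There is a sequence with $h=n/2$ for which $\rho$ is not normal.
\end{theorem}

Theorem \ref{main} does not settle the exact conjecture, since it gives no inequality between individual coefficients. The next two theorems give conditions for a normal limit, with optimal rates. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and
\begin{equation*}
d_K(P)=\sup_{x\in\mathbb{R}}\left|\Pb\left(\frac{D-\mu}{\sigma}\leq x\right)-\Phi(x)\right|.
\end{equation*}
Throughout, $C$ and $c$ are positive constants that may change from line to line. They are absolute unless we say otherwise.

\begin{theorem}\label{graded}
If $P$ is graded, then $\frac{n-h}{12}\leq\sigma^2\leq\frac{n-h}{4}$ and
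\begin{equation*}
\sum_{k\in\mathbb{Z}}\left|\Pb(D=k)-\frac1\sigma\,\varphi\left(\frac{k-\mu}{\sigma}\right)\right|\leq\frac{C}{n-h}.
\end{equation*}
In particular, $d_K(P)\leq C/\sqrt{n-h}$.
\end{theorem}

\begin{theorem}\label{height}
For every $P$,
\begin{equation*}
d_K(P)\leq C\left(\frac{1}{\sqrt n}+\Bigl(\frac hn\Bigr)^{3/2}\right).
\end{equation*}
Conversely, for all $1\leq h<n$, some poset with $n$ elements and height at most $h$ satisfies the reverse inequality with $c$ in place of $C$.
\end{theorem}

So $D$ is asymptotically normal whenever $h=o(n)$. The rate $n^{-1/2}$ of random permutations holds for all posets up to height of order $n^{2/3}$, and can fail beyond it.

The earlier results known to us concern special classes. Real-rootedness holds for disjoint unions of chains \cite{Si}, series-parallel posets \cite{Wa}, generalized snake posets \cite{BJ} and zigzag posets \cite{To}, among others. Alexandersson and Jal \cite{AJ} proved log-concavity for posets of width two. For graded posets, Reiner and Welker \cite{RW} proved unimodality and Br\"and\'en \cite{Br2} proved $\gamma$-positivity. Braun, Hlavacek, Meza, Morales and Vindas-Mel\'endez \cite{BH} study $h^*$-vectors as probability distributions and give conditions for asymptotic normality in the real-rooted case.

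In Section \ref{Mom} we obtain moment bounds by squaring the generator of the adjacent transposition chain. This is a familiar way of estimating spectral gaps \cite{Kn,BC}. The local eigenvalue bound that it requires for linear extensions was used by Leake, Lindberg and Oveis Gharan \cite{LLO}, and Shenfeld and van Handel \cite{SvH} connect the Bochner method to log-concavity. In Section \ref{LC} we state a weighted form of the identity and deduce Theorem \ref{main}, following the standard $L^2$ proof of the Brascamp--Lieb inequality \cite{BL}. Section \ref{Rate} proves the upper bounds on the rate of convergence, and Section \ref{App} contains the examples. The proof of the weighted identity is left to Section \ref{Pf}.

\section{Moments}\label{Mom}

Adjoin a least element $0$ and a greatest element $n+1$ to $P$, and put $\pi_0=0$ and $\pi_{n+1}=n+1$. For $0\leq i\leq n$, \textit{gap} $i$ lies between $\pi_i$ and $\pi_{i+1}$. It is a \textit{bump} if these letters are comparable and a \textit{jump} otherwise. Let $b_i$ be the indicator of a bump, let $B=\sum_i b_i$, and let $J=n+1-B$ be the number of jumps. Every descent is a jump. Let $g_i$ be $\frac12$ at a descent, $-\frac12$ at any other jump, and $0$ at a bump. Then
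\begin{equation}\label{split}
D=\frac J2+Y,\qquad Y=\sum_i g_i.
\end{equation}

\subsection{Adjacent transpositions}
Let $\tau_i$ exchange $\pi_i$ and $\pi_{i+1}$ if gap $i$ is a jump, and fix $\pi$ otherwise. For a function $u$ on linear extensions, define
\begin{equation*}
\delta_i=\Delta_iu=\frac{u-u\circ\tau_i}{2},\qquad \Delta u=\sum_i\Delta_iu.
\end{equation*}
The $\Delta_i$ are orthogonal projections for the norm $\|u\|^2=\E u^2$. They commute when $|i-j|\geq2$, and $\Delta_0=\Delta_n=0$. We use two standard facts about any finite poset: its linear extensions are connected by the $\tau_i$, and each cover relation occurs as a pair of consecutive letters in some linear extension. By the first, $\Delta u=F-\E F$ has a solution for every $F$.

A \textit{window} is an interval $I\subseteq[0,n+1]$ of positions. An \textit{$I$-class} is a maximal set of linear extensions that agree outside $I$, and $\E_I$ denotes averaging over $I$-classes. An $I$-class can be identified with the set of linear extensions of the subposet $Q_I$ formed by the letters in $I$. Cover relations of $Q_I$ are cover relations of the whole poset.

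For $1\leq i\leq n$, we call $[i-1,i+1]$ the $i$th \textit{triple} and write $\E_i$ for its average. The \textit{type} of a triple is the size of its class. It is $1$ for a chain, $2$ for the other connected posets, $3$ if exactly two letters are comparable, and $6$ for an antichain. Let $N_1,N_2,N_3,N_6$ count the triples of each type. Note that $J\leq n-N_1\leq2J$.

On the class of the $i$th triple, $S_i=\Delta_{i-1}+\Delta_i$ is half the Laplacian of a point, an edge, a path with three vertices, or a hexagon. Its nonzero eigenvalues lie in $\{\frac12,1,\frac32,2\}$. Hence $K_i=S_i(S_i-\frac12)$ is positive semidefinite, and
\begin{equation*}
\kappa_i:=\E_i\left[\frac{\delta_{i-1}^2+\delta_i^2}{2}+2\delta_{i-1}\delta_i\right]=\E_i[uK_iu]\geq0.
\end{equation*}
Expanding the square of $\sum_i\delta_i$ gives the Bochner identity
\begin{equation}\label{bochner}
\E(\Delta u)^2=\E\Gamma,\qquad \Gamma=\sum_{i=1}^n\kappa_i+\sum_{|i-j|\geq2}(\Delta_i\Delta_ju)^2.
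\end{equation}
Let $\Gamma_I$ be the sum of the terms of $\Gamma$ whose gaps lie inside $I$, and define
\begin{equation*}
\cE_I=(\E_I\Gamma_I)^{1/2},\qquad R=\sum_{|I|\leq9}\cE_I^2.
\end{equation*}
Since $\sum_{|I|\leq 9}\Gamma_I\leq C\Gamma$, we have
\begin{equation}\label{Rbound}
\E R\leq C\|\Delta u\|^2.
\end{equation}

We call $u$ \textit{linear} on an $I$-class if there is a function $\lambda$ on $Q_I$, constant on connected components, such that $\delta_j=\lambda(\pi_{j+1})-\lambda(\pi_j)$ throughout the class for all gaps $j$ inside $I$.

\begin{lemma}\label{local}
Let $|I|\leq9$, and consider forms with bounded coefficients in the values of $u$ on an $I$-class. A linear form that vanishes on linear functions is $\cO(\cE_I)$. A quadratic form that is unchanged by adding a linear function to $u$ is $\cO(\cE_I^2)$.
\end{lemma}

\begin{proof}
There are finitely many posets with at most nine elements, so it suffices to show that $\cE_I=0$ implies that $u$ is linear. Suppose $\cE_I=0$, and let $j,l$ be gaps inside $I$. If $|j-l|\geq2$, then $\Delta_l\delta_j=0$. If $|j-l|=1$ and $S=\Delta_j+\Delta_l$, then $(S-\frac12)u\in\ker S\subseteq\ker\Delta_l$, which gives $\Delta_l\delta_j=-\delta_l/2$. Therefore
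\begin{equation*}
\delta_j\circ\tau_l=\begin{cases}\delta_j,&|j-l|\geq2,\\ \delta_j+\delta_l,&|j-l|=1,\\ -\delta_j,&j=l.\end{cases}
\end{equation*}
Choose $\lambda$ with $\lambda(\pi_{j+1})-\lambda(\pi_j)=\delta_j(\pi)$ for one $\pi$ in the class. The differences of $\lambda$ obey the same three rules when two neighbouring letters are exchanged, so the same $\lambda$ works on the whole class. Each cover relation of $Q_I$ occurs as a bump somewhere in the class, and $\delta_j=0$ at a bump. So $\lambda$ is constant on components.
\end{proof}

\subsection{Variance estimates}
Call a bounded function $r$ of the word in $I$ \textit{balanced} if $\E_I[ru]=0$ on every class on which $u$ is linear.

We use the following source of balanced functions. Let $z$ and $z'$ be bounded functions on words of lengths $k$ and $k'$, which vanish unless the letters of the word form a connected subposet. On the window of length $k+k'$ starting at position $j$, put
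\begin{equation}\label{bal}
r=\Delta_{j+k-1}(z\otimes z')+\Delta_{j+k'-1}(z'\otimes z),
\end{equation}
where $(z\otimes z')(xy)=z(x)z'(y)$. For linear $u$, the first term contributes $z(x)z'(y)(\lambda(y)-\lambda(x))$ to the sum of $ru$ for each word $xy$ in the class. The second contributes the negative of this for each word $yx$. If a letter of $x$ is comparable to a letter of $y$, then $\lambda(x)=\lambda(y)$. Otherwise $xy$ is in the class exactly when $yx$ is. So $r$ is balanced.

\begin{lemma}\label{dual}
Suppose $\Delta F=\sum_{|I|\leq4}a_Ir_I$, where the $r_I$ are balanced and bounded by an absolute constant, and $a_I$ is constant on $I$-classes. Let $\chi_I$ be the indicator that $r_I$ is not identically zero on the $I$-class. Then $\Var F\leq C\sum_I\E[a_I^2\chi_I]$.
\end{lemma}

\begin{proof}
Solve $\Delta u=F-\E F$. By Lemma \ref{local} and \eqref{Rbound},
\begin{equation*}
\Var F=\E[u\,\Delta F]\leq C\sum_I\E[|a_I|\chi_I\cE_I]\leq C\Bigl(\sum_I\E[a_I^2\chi_I]\Bigr)^{1/2}(\Var F)^{1/2}.\qedhere
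\end{equation*}
\end{proof}

We also need a simpler estimate. If $y_i$ is a bounded function of the word in the $i$th triple, the variables $y_i-\E_iy_i$ vanish on chains and are orthogonal when their indices differ by at least $3$. Thus
\begin{equation}\label{noise}
\E\Bigl(\sum_i(y_i-\E_iy_i)\Bigr)^2\leq C\,\E J.
\end{equation}

For a triple of type $3$, let $\eta=1$ if the isolated letter lies numerically between the other two, and $\eta=0$ otherwise. Listing the arrangements of each type gives the following averages.
\begin{equation}\label{table}
\begin{array}{c|cccc}
\text{type}&1&2&3&6\\ \hline
\E_i[b_{i-1}+b_i]&2&1&2/3&0\\
\E_i[g_{i-1}b_i+b_{i-1}g_i]&0&0&\eta/3&0\\
\E_i[\tfrac12(g_{i-1}^2+g_i^2)+2g_{i-1}g_i]&0&1/8&\eta/3&1/12
\end{array}
\end{equation}
Let $N_*$ count the triples of type $3$ with $\eta=1$, and put $V=N_2/8+N_6/12$.

\begin{proposition}\label{moments}
The following hold for every $P$.
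\begin{enumerate}
\item[(a)] $\E B\leq h+1$, with equality if $P$ is graded.
\item[(b)] $\Var B\leq\frac13\E N_3$ and $\sigma^2=\frac14\Var B+\E V\leq n/8$.
\item[(c)] $N_1,N_2,N_3,N_6$ and $V$ have variance at most $C\,\E J$.
\item[(d)] $\E(B-\E B)^4\leq Ch^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) This argument is in the spirit of \cite{EHS}. A letter $x\in P$ is as likely to be preceded by a jump as to be followed by one, because exchanging $x$ with its predecessor is a bijection between the two events. So the probabilities that the cover relations occur as bumps form a unit flow from $0$ to $n+1$. Such a flow is a convex combination of maximal chains, and each of these has at most $h+1$ edges.

(b) We have $\Delta B=\sum_ir_i$ with $r_i=\Delta_{i-1}b_i+\Delta_ib_{i-1}$. The function $r_i$ vanishes unless the triple has type $3$. In that case it equals $(\frac12,-1,\frac12)$ along the path, which is an eigenvector of $K_i$ with eigenvalue $\frac32$ and mean square $\frac12$. So $(\E_i[r_iu])^2\leq\kappa_i/3$, and the proof of Lemma \ref{dual} gives $\Var B\leq\frac13\E N_3$.

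Since $g_i$ changes sign under $\tau_i$, it is orthogonal to every $\tau_i$-invariant function. Hence $\E Y=0$, and \eqref{table} gives $\E[BY]=\frac13\E N_*$ and $\E Y^2=\E V+\frac13\E N_*$. The formula for $\sigma^2$ follows from \eqref{split}. It implies $\sigma^2\leq\E[N_2/8+(N_3+N_6)/12]\leq n/8$.

(c) Let $z$ be the indicator that a three-letter word has type $1$. It does not depend on the order of the letters, so only the two transpositions at the ends of a triple affect it. Hence $\Delta N_1$ is the sum, over windows of length $4$, of the functions \eqref{bal} with $k'=1$ and $z'=1$. These vanish when $Q_I$ is a chain, so Lemma \ref{dual} gives $\Var N_1\leq C\,\E J$. The same applies to $N_2$. By \eqref{noise} and \eqref{table}, $2B-2-(2N_1+N_2+\frac23N_3)$ has second moment at most $C\,\E J$. Together with (b), this gives the bound for $N_3$, and then for $N_6$ and $V$.

(d) Write $\binom B2=\sum_{j<l}b_jb_l$. In each term, tie together the letters on the two sides of gaps $j$ and $l$, so that the word falls into blocks of at most three letters. Then $\Delta_i(b_jb_l)=0$ unless gap $i$ separates two blocks whose lengths are $\{2,1\}$, $\{3,1\}$ or $\{2,2\}$. Grouping by the window that these two blocks occupy, we get
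\begin{equation*}
\Delta\binom B2=\sum_iB_i\,r_i+\sum_{|I|=4}r'_I.
\end{equation*}
Here $B_i$ counts the bumps with both letters outside the $i$th triple, and $r'_I$ is a combination of two functions of the form \eqref{bal}. The functions $r_i$ and $r'_I$ are balanced and vanish on antichains. If $Q_I$ is not an antichain, then $I$ contains a bump with conditional probability at least $1/24$.

Put $m=\E B\geq2$. We have $\frac12(B-m)^2=\binom B2-(m-\frac12)B+\frac12m^2$ and $|B_i-B|\leq4$, so Lemma \ref{dual} gives
\begin{equation*}
\Var\bigl((B-m)^2\bigr)\leq C\,\E\bigl[B\bigl((B-m)^2+1\bigr)\bigr].
\end{equation*}
By (b) and \eqref{table}, $\Var B\leq m$. So the fourth central moment $m_4$ satisfies $m_4\leq C(m^2+\sqrt{m\,m_4})$ by the Cauchy--Schwarz inequality. Hence $m_4\leq Cm^2\leq Ch^2$.
\end{proof}

The bound $\sigma^2\leq n/8$ is attained by an ordinal sum of two-element antichains.

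\section{Asymptotic log-concavity}\label{LC}

We treat the number of bumps first and then pass to descents. Let $X=(B-\E B)/\sqrt n$. The main tool is a version of \eqref{bochner} with a weight depending on $X$. By a trigonometric polynomial we mean a finite linear combination of the functions $e^{\ii\xi x}$ with $\xi\in\mathbb{R}$.

\begin{theorem}\label{weighted}
For every $P$ there is a linear operator $\cT$ on real functions of linear extensions, with $(\cT u)^2\leq CR$ pointwise, that has the following property. For every trigonometric polynomial $w$ and every $u$, with $f=\Delta u$,
\begin{align}
\E\bigl[w(X)f+w'(X)\cT u\bigr]&=\cO(n^{-1/2})\|f\|,\label{first}\\
\E\bigl[w(X)f^2+2w'(X)f\,\cT u+w''(X)(\cT u)^2\bigr]&=\E[w(X)\Gamma]+\cO(n^{-1/2})\|f\|^2.\label{second}
\end{align}
The implied constants depend only on $w$.
\end{theorem}

The proof is in Section \ref{Pf}. Below, a \textit{log-concave law} is a point mass or a law with a log-concave density. This class is closed under convolution and weak limits \cite{Bo,BL}.

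\begin{proposition}\label{bumps}
For any sequence of posets with $n\to\infty$, every weak limit $\nu$ of the laws of $X$ is log-concave.
\end{proposition}

\begin{proof}
Let $w=e^{-U}$ be a positive periodic trigonometric polynomial. We omit the argument $X$, and let implied constants depend on $w$. Since $w(X)$ varies by $\cO(n^{-1/2})$ on an $I$-class with $|I|\leq9$, we have
\begin{equation*}
\E[w\Gamma]\geq c\sum_{|I|\leq9}\E[w\Gamma_I]=c\,\E[wR]+\cO(n^{-1/2})\|f\|^2\geq2c_0\,\E[w(\cT u)^2]-\cO(n^{-1/2})\|f\|^2,
\end{equation*}
where $c_0>0$ is absolute. Also $\E[w\Gamma]\geq(\min w)\|f\|^2$ by \eqref{bochner}.

Define $Lu=f-U'\cT u$. The left side of \eqref{second} equals $\E[w(Lu)^2]-\E[wU''(\cT u)^2]$. Averaging the two lower bounds for $\E[w\Gamma]$, we obtain for large $n$
\begin{equation}\label{coercive}
\E[w(Lu)^2]\geq\E\bigl[w(U''+c_0)(\cT u)^2\bigr]+\tfrac14(\min w)\|f\|^2.
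\end{equation}

Now assume $U''+c_0>0$, and write $\E_wF=\E[wF]/\E w$. By \eqref{coercive}, $\|f\|=\cO(\|Lu\|)$. By \eqref{first}, $\E_wLu=\cO(n^{-1/2})\|f\|$. So $\|f\|=\cO(\|Lu-\E_wLu\|)$ for large $n$, and the map $u\mapsto Lu-\E_wLu$ annihilates only the constants. By counting dimensions, it is onto the functions with $\E_w$-mean zero.

Given a real trigonometric polynomial $\psi$, we can therefore choose $u$ with
\begin{equation*}
Lu-\E_wLu=\psi-\E_w\psi.
\end{equation*}
Then $\|f\|=\cO(1)$ and $\E_wLu=o(1)$. Applying \eqref{first} to $w\psi$, and then the Cauchy--Schwarz inequality and \eqref{coercive}, gives
\begin{align*}
\Var_w\psi&=\E_w[\psi\,Lu]+o(1)=-\E_w[\psi'\,\cT u]+o(1)\\
&\leq\left(\E_w\frac{\psi'^2}{U''+c_0}\right)^{1/2}(\Var_w\psi)^{1/2}+o(1).
\end{align*}
Let $n\to\infty$ with $\psi(x)=\sin(sx)/s$, and then let $s\to0$. The law $\nu$ has finite variance by Proposition \ref{moments}(b). So the probability measure $\nu_U\propto e^{-U}\nu$ satisfies
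\begin{equation}\label{BLineq}
\Var(\nu_U)\leq\int\frac{d\nu_U}{U''+c_0}.
\end{equation}
By approximation of $e^{-U}$ in $C^2$, this holds for every smooth periodic $U$ with $U''\geq-c_0/2$.

Fix $\beta>0$ and $a\in\mathbb{R}$. For each $\ell$ there is such a $U\geq0$ that equals $\beta(x-a)^2/2$ on $[a-\ell,a+\ell]$: let $U'$ return slowly to zero on both sides, and extend periodically. Letting $\ell\to\infty$ in \eqref{BLineq}, we find by dominated convergence that the probability measure proportional to $e^{-\beta(x-a)^2/2}\nu(dx)$ has variance $v(a)\leq1/(\beta+c_0)$.

The density $p$ of the convolution of $\nu$ with the centred normal law of variance $1/\beta$ satisfies $(\log p)''(a)=\beta^2v(a)-\beta<0$. So it is log-concave, and letting $\beta\to\infty$ completes the proof.
\end{proof}

The next lemma shows that $D$ is distributed approximately as $J/2$ plus an independent normal variable. Let $A$ count the windows $[8k-7,8k]$, $1\leq k\leq n/8$, whose letters form an antichain. Note that $V\geq A/2$.

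\begin{lemma}\label{cf}
For $|\theta|\leq1$,
\begin{equation*}
\left|\E e^{\ii\theta(D-\mu)}-\E e^{-\ii\theta(B-\E B)/2-\theta^2V/2}\right|\leq Cn|\theta|^3\,\E e^{-c\theta^2A}.
\end{equation*}
\end{lemma}

\begin{proof}
For $0\leq a\leq1$, define
\begin{equation*}
F_a=\ii\theta\Bigl(aY-\frac B2\Bigr)-\theta^2\Bigl(\frac{1-a^2}{2}V+\frac{a-a^2}{6}N_*\Bigr).
\end{equation*}
By \eqref{split}, the quantity to be bounded is $|\E e^{F_1}-\E e^{F_0}|$. Writing $F=F_a$, we have
\begin{equation}\label{deriv}
\frac{d}{da}\E e^{F}=\ii\theta\,\E[Ye^F]+\theta^2\,\E\Bigl[\Bigl(aV+\frac{2a-1}{6}N_*\Bigr)e^F\Bigr].
\end{equation}
Now $\E[g_ie^F]=\E[g_i\Delta_ie^F]$ and $\Delta_ie^F=e^F\bigl(\ii\theta\Delta_i(aY-B/2)+\cO(\theta^2)\bigr)$. Moreover, $\sum_ig_i\Delta_i(aY-B/2)=\sum_i\zeta_i$, where
\begin{equation*}
\zeta_i=\frac a2(g_{i-1}^2+g_i^2)+g_{i-1}\Delta_{i-1}\Bigl(ag_i-\frac{b_i}{2}\Bigr)+g_i\Delta_i\Bigl(ag_{i-1}-\frac{b_{i-1}}{2}\Bigr).
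\end{equation*}
By \eqref{table}, $\sum_i\E_i\zeta_i=aV+\frac{2a-1}{6}N_*$. Also $\E[e^F(\zeta_i-\E_i\zeta_i)]=\E[(e^F-\E_ie^F)\zeta_i]$, and $e^F-\E_ie^F=e^F\cO(\theta)$. So the terms of order $\theta^2$ in \eqref{deriv} cancel. What remains is $\sum_i\E[e^F\varepsilon_i]$, where $\varepsilon_i=\cO(|\theta|^3)$ depends only on the word in $[i-3,i+3]$.

At least $A-2$ of the antichain windows avoid $[i-3,i+3]$. Condition on everything except the order of the middle four letters in each of these windows. This fixes $B$, $V$, $N_*$ and $\varepsilon_i$. It makes $Y$ a constant plus a sum of independent descent counts, one for each window, with values in $\{0,\dots,5\}$. Each count is at most $2$ for the increasing order and at least $3$ for the decreasing order. So its characteristic function at $a\theta$ has modulus at most $e^{-ca^2\theta^2}$. Therefore
\begin{equation*}
|\E[e^F\varepsilon_i]|\leq C|\theta|^3\,\E e^{-ca^2\theta^2A-(1-a^2)\theta^2V/2}\leq C|\theta|^3\,\E e^{-c\theta^2A}.
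\end{equation*}
Sum over $i$ and integrate over $a$.
\end{proof}

\begin{lemma}\label{smooth}
If $h\leq(1-\epsilon)n$ and $n$ is large, then $\sigma^2\geq cn$ and
\begin{equation*}
\sum_k|\Pb(D=k+1)-\Pb(D=k)|\leq\frac{C}{\sqrt n},
\end{equation*}
where the constants depend on $\epsilon$.
\end{lemma}

\begin{proof}
By Proposition \ref{moments}(a) and (b), $J\geq\epsilon n/2$ with probability $1-\cO(1/n)$. Let $\ell=\lceil30/\epsilon\rceil$, and take the windows of length $\ell-1$ between consecutive multiples of $\ell$. Condition on their sets of letters and on all other letters. Then $D$ is a constant plus independent contributions from the windows, each counting the descents inside the window and at its two ends.

Call a window \textit{rich} if one of its arrangements has at least five inner jumps. The other windows account for at most $6n/\ell\leq\epsilon n/5$ jumps. So there are at least $cn$ rich windows with probability $1-\cO(1/n)$.

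In a rich window, three pairwise non-adjacent jumps can be turned into descents, while the increasing arrangement contributes at most $2$. An adjacent transposition changes $D$ by at most $1$. Hence the contribution takes each of the values $2$ and $3$ with probability at least $1/\ell!$. This gives $\sigma^2\geq cn$.

It also lets us replace each such contribution, with probability $2/\ell!$, by $2$ plus a fair coin. Outside an event of probability $\cO(1/n)$, the law of $D$ is then a mixture of translates of symmetric binomial laws with at least $cn$ trials. The second claim holds for each of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{moments}(b) and Lemma \ref{smooth}, $\sigma^2$ is of order $n$. Pass to a subsequence along which $X$ converges in law to some $X_\infty$ and $\E V/n\to s^2$. By Proposition \ref{moments}(c), $V/n\to s^2$ in probability. Lemma \ref{cf} with $\theta=\xi/\sqrt n$ then gives
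\begin{equation*}
\frac{D-\mu}{\sqrt n}\overset{d}{\to}-\frac{X_\infty}{2}+sZ,
\end{equation*}
where $Z$ is standard normal and independent of $X_\infty$. The limit is log-concave by Proposition \ref{bumps}. Its variance is $\lim\sigma^2/n>0$ by parts (b) and (d) of Proposition \ref{moments}. So $(D-\mu)/\sigma$ converges to a law with a log-concave density $\rho$.

Fix $\gamma>0$ and cut $\mathbb{Z}$ into intervals of length $\lfloor\gamma\sigma\rfloor$. By Lemma \ref{smooth}, averaging the sequence $\Pb(D=k)$ over each interval changes it by $\cO(\gamma)$ in $\ell^1$. The same is true of $\sigma^{-1}\rho((k-\mu)/\sigma)$, which is unimodal with maximum $\cO(1/\sigma)$. By weak convergence, the $\ell^1$ distance between the two averaged sequences tends to zero. Since $\gamma$ is arbitrary, the convergence in the theorem follows. The example with a non-normal limit is in Section \ref{skew}.
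\end{proof}

\section{Rate of convergence}\label{Rate}

For graded posets we start from Br\"and\'en's decomposition \cite{Br2}, which expresses $D$ as a mixture of binomial laws with a common centre. The new point is that the number of trials is concentrated.

\begin{proof}[Proof of Theorem \ref{graded}]
Give the elements of $P$ their ranks $1,\dots,h$, give $0$ and $n+1$ the ranks $0$ and $h+1$, and colour each letter by the parity of its rank. Relabel $P$ so that all odd elements have smaller labels than all even ones, and let $D'$ count descents for the new labels.

The laws of $D$ and $D'$ differ by a translation \cite{Br2}. Indeed, adding $\lfloor(\mathrm{rank}-1)/2\rfloor$ to an order-preserving map is a bijection onto the order-preserving maps that are strict on the covers from even to odd rank. These are the maps enumerated by the generating function of $D'$; see \cite[Theorem 3.15.8]{EC}.

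Cut $\pi_1\cdots\pi_n$ into maximal runs of one colour. Every cover joins opposite colours, so each run is an antichain. Given the runs as sets, their orders are therefore independent and uniform. If there are $r$ runs, there are $\lfloor(r-1)/2\rfloor$ descents between them, and $r\equiv h\pmod 2$. It follows that
\begin{equation*}
D'-\E D'=\sum_{\text{runs}}\Bigl(\mathrm{des}(\text{run})-\frac{\ell-1}{2}\Bigr),
\end{equation*}
where $\ell$ is the length of the run.

The Eulerian polynomial of order $\ell$ is a nonnegative combination of the polynomials $t^j(1+t)^{\ell-1-2j}$ \cite{FS}. So each summand is distributed as a sum of a random number $H_\ell$ of independent fair signs $\pm\frac12$, with $H_1=0$. For $\ell\geq2$, its second and fourth moments are $\frac{\ell+1}{12}$ and $\frac{\ell^2}{48}+\cO(\ell)$; see \cite[Section 2]{Oz}. They also equal $\frac14\E H_\ell$ and $\frac1{16}\E[3H_\ell^2-2H_\ell]$. Hence $\E H_\ell=\frac{\ell+1}{3}$ and $\Var H_\ell=\cO(\ell)$.

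Thus $D-\mu$ is distributed as a sum of $H$ fair signs $\pm\frac12$, where
\begin{equation}\label{coins}
4\sigma^2=\E H=\frac{\E M}{3},\qquad \Var H\leq\frac{\Var M}{9}+C\,\E M,\qquad M=\sum_{\text{runs with }\ell\geq2}(\ell+1).
\end{equation}

Let $y_i$ be $0$, $\frac32$ or $1$ according as none, one or both of the gaps in the $i$th triple join letters of the same colour. Then $M=\sum_iy_i$. Since covers join opposite colours, $\E_iy_i$ equals $0,\frac32,1,1$ for the types $1,2,3,6$, whatever the colours are. So
\begin{equation*}
\sum_i\E_iy_i=n-N_1+\frac{N_2}{2}.
\end{equation*}
By \eqref{noise} and Proposition \ref{moments}(c), $\Var M\leq C\,\E J$. The last display also gives $\E M\geq\E J$, and $M\leq3J$ because a run of length $\ell$ contains $\ell-1$ jumps. As $\E J=n-h$ by Proposition \ref{moments}(a), \eqref{coins} gives the bounds on $\sigma^2$. It also gives $\Var H\leq Cm$, where $m=\E H\geq\frac13$.

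Let $p_H$ be the conditional law of the sum of signs, and let $\varphi_x$ be the centred normal density of variance $x/4$. View both as sequences on $\mathbb{Z}-\mu$. The local expansion of the symmetric binomial law \cite[Chapter VII]{Pet} gives $\|p_H-\varphi_H\|_1\leq C/H$ for $H\geq1$. Also $\|\partial_x^j\varphi_x\|_1\leq Cx^{-j}$ for $j\leq2$ and $x\geq\frac16$. Taylor's formula now gives
\begin{equation*}
\|p_H-\varphi_m-(H-m)\,\partial_m\varphi_m\|_1\leq\frac Cm+\frac{C(H-m)^2}{m^2}
\end{equation*}
for $H\geq m/2$. The same holds for $H<m/2$, where the left side is bounded. Taking expectations proves the $\ell^1$ estimate. Summing over $k\leq\mu+x\sigma$ gives the bound on $d_K(P)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{height}]
We may assume that $n$ is large and that $h/n$ is below a small constant, since otherwise the bound is trivial.

Condition on the sets of letters in the windows $[8k-7,8k]$. Each window that is not an antichain contains a bump with probability at least $1/8!$, independently of the others. If $A<n/10$, there are at least $n/50$ such windows. So by parts (a) and (d) of Proposition \ref{moments},
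\begin{equation*}
\Pb(A<n/10)\leq2\,\Pb(B\geq cn)\leq Cn^{-2}.
\end{equation*}
Outside this event $V\geq n/20$. In particular, $\sigma^2\geq\E V\geq cn$.

We apply Lemma \ref{cf} and make two replacements. By Proposition \ref{moments}(c), replacing $V$ by $\E V$ costs at most $C\sqrt n\,\theta^2e^{-cn\theta^2}+C\theta^2/n$. By Proposition \ref{moments}(d),
\begin{equation*}
\left|\E e^{-\ii\theta(B-\E B)/2}-e^{-\theta^2\Var B/8}\right|\leq Ch^{3/2}|\theta|^3.
\end{equation*}
Since $\sigma^2=\frac14\Var B+\E V$, we obtain for $|\theta|\leq1$
\begin{equation*}
\left|\E e^{\ii\theta(D-\mu)}-e^{-\theta^2\sigma^2/2}\right|\leq C\Bigl((n+h^{3/2})|\theta|^3+\sqrt n\,\theta^2\Bigr)e^{-cn\theta^2}+\frac{C\theta^2}{n}.
\end{equation*}
Esseen's inequality \cite[Chapter V]{Pet} bounds $d_K(P)$ by $C/\sigma$ plus a constant times the integral of the left side against $d\theta/|\theta|$ over $[-1,1]$. That integral is $\cO(n^{-1/2}+(h/n)^{3/2})$.
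\end{proof}

\section{Applications}\label{App}

\subsection{Products of chains and their subposets}
A product of chains of sizes $a_1,\dots,a_d$ is graded, with $n=\prod a_j$ and $h=1+\sum(a_j-1)$. So Theorem \ref{graded} applies, with a constant that depends neither on $d$ nor on the $a_j$. For the Boolean lattice of rank $d$, the $\ell^1$ error is $\cO(2^{-d})$. Theorem \ref{height} gives the rate $n^{-1/2}$ for every subposet of such a product whose size $n$ satisfies $\sum a_j=\cO(n^{2/3})$, graded or not.

\subsection{A limit that is not normal}\label{skew}
For $m\geq2$, place an element $x$ above an antichain of size $m$ and below a chain of size $m$. Add a disjoint chain $y_1<\dots<y_{2m+1}$ with the largest labels, and impose the relation $x<y_{m+1}$. The resulting poset $P_m$ has $n=4m+2$ and $h=2m+1$.

Let $k$ be the number of letters $y_j$ before $x$, and put $k'=2m+1-k$ and $G=m-k$. The law of $k$ is proportional to $\binom{m+k}{m}\binom{m+k'}{m}$ on $0\leq k\leq m$. By Stirling's formula, $G/\sqrt m$ converges with all moments to $|Z|$, where $Z$ is standard normal.

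Given $k$, the words before and after $x$ are independent. The first is a uniform linear extension of an $m$-antichain together with a disjoint $k$-chain. The second is a uniform shuffle of an $m$-chain and a $k'$-chain. Let $D_1$ and $D_2$ be their numbers of descents, so that $D=D_1+D_2+\cO(1)$. Both have real-rooted generating polynomials \cite{Si}, so they are conditionally sums of independent Bernoulli variables. By \eqref{split},
\begin{equation*}
\E[D_1+D_2\mid k]=\frac{m(m+2k-1)}{2(m+k)}+\frac{mk'}{m+k'}=\frac{5m}{4}+\frac G8+\cO\Bigl(1+\frac{G^2}{m}\Bigr).
\end{equation*}

The variable $D_2$ is hypergeometric, with variance $m/8+\cO(1+G)$. The number of bumps in the first word is a constant minus the number of runs of letters $y_j$, which is also hypergeometric with variance $m/8+\cO(1+G)$. That word has on average $m+\cO(1+G)$ antichain triples, and it has at most two triples of type $2$. So Proposition \ref{moments}(b) gives
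\begin{equation*}
\Var(D_1+D_2\mid k)=\frac m{32}+\frac m{12}+\frac m8+\cO(1+G)=\frac{23m}{96}+\cO(1+G).
\end{equation*}
By the central limit theorem for independent summands,
\begin{equation}\label{skewlimit}
\frac{D-\mu}{\sqrt m}\overset{d}{\to}\frac{|Z|-\E|Z|}{8}+\sqrt{\frac{23}{96}}\,Z',
\end{equation}
with convergence of all moments, where $Z'$ is an independent copy of $Z$. The limit has a positive third moment, so it is not normal. This completes the proof of Theorem \ref{main}.

\subsection{The lower bound in Theorem \ref{height}}
For an antichain, Chebyshev's inequality shows that $D$ has an atom of mass at least $c/\sqrt n$. So $d_K\geq c/\sqrt n$, which suffices if $h\leq n^{2/3}$ or if $n$ is bounded.

Otherwise take $m=\lfloor\gamma h\rfloor$ for a small absolute constant $\gamma$, and let $P$ consist of $P_m$ with an antichain of size $n-4m-2$ placed above it. Its height is $2m+2\leq h$. We have $(D-\mu)/\sigma=W_1+W_2$, where $W_1$ and $W_2$ are the independent centred contributions of $P_m$ and of the antichain.

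Since $W_2$ is symmetric, $F(y)=\E\Phi(y+W_2)-\frac12$ is odd, and its derivatives are bounded. For $n$ large and $\gamma$ small, $F'''(0)$ is close to $\E\varphi''(Z)\neq0$. Integration by parts, Taylor's formula and \eqref{skewlimit} give
\begin{equation*}
d_K(P)\geq|\E F(W_1)|\geq c\,\E W_1^3-C\,\E W_1^4\geq c\Bigl(\frac mn\Bigr)^{3/2}-C\Bigl(\frac mn\Bigr)^2.
\end{equation*}
For small $\gamma$, this is at least $c(h/n)^{3/2}$.

\section{Proof of Theorem \ref{weighted}}\label{Pf}

The differences $\delta_i$ can be much larger than $\Delta u$, so no error term may contain them directly. We avoid this by expanding the weight over sets of marked bumps. For each number of marks there is an exact Bochner identity, and it differs from \eqref{bochner} only by terms that $\Gamma$ controls.

By linearity, it suffices to take $w(x)=e^{\ii\xi x}$, and we may assume that $n$ is large. Put $t=e^{\ii\xi/\sqrt n}$ and $\alpha=t-1=\ii\xi/\sqrt n+\cO(1/n)$. Then $w(X)$ is $t^B$ times a constant of modulus one. Implied constants may depend on $\xi$.

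\subsection{Marked words}
A \textit{marked word} is a pair $(\pi,S)$, where $S$ is a set of bumps of $\pi$ with no three consecutive gaps. Cutting $\pi_0\cdots\pi_{n+1}$ at the unmarked gaps divides it into \textit{blocks}, each of which is a chain of at most three letters. For a function $F$ of marked words, write
\begin{equation*}
\langle F\rangle=\E\sum_S\alpha^{|S|}F(\pi,S).
\end{equation*}

\begin{lemma}\label{weight}
Fix $\pi$ and at most four disjoint windows, each of length at most three. Suppose that the gaps inside these windows are all bumps, and that there are $r$ such gaps in total. The sum of $\alpha^{|S|}$ over the sets $S$ for which all these windows are blocks is
\begin{equation*}
\alpha^rt^B\bigl(1+\cO(n^{-1/2})\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Let $s_\ell$ be the sum of $\alpha^{|S|}$ over the subsets of $\{1,\dots,\ell\}$ with no three consecutive elements. Then $s_\ell=t^\ell$ for $0\leq\ell\leq2$. With $s_{-1}=1$, we have $s_\ell=ts_{\ell-1}-\alpha^3s_{\ell-4}$ for $\ell\geq3$. By induction, $s_\ell/s_{\ell-1}=t+\cO(|\alpha|^3)$.

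The prescribed blocks force $r$ marks and forbid marks at their ends. The remaining $B-\cO(1)$ bumps form runs of consecutive gaps, and a run of length $\ell$ contributes a factor $s_\ell$. The product is $t^{B-\cO(1)}(1+\cO(n|\alpha|^3))$.
\end{proof}

\subsection{Two exact identities}
Number the unmarked gaps $a=0,\dots,n-|S|$ from left to right. Let $\omega_a$ exchange the two blocks next to gap $a$, together with their marks, if no letter of one is comparable to a letter of the other. Otherwise let it do nothing. This is an involution on the marked words with a given $|S|$. The maps $\omega_a$ and $\omega_b$ commute if $|a-b|\geq2$, and the first and last ones are trivial.

Write $\nabla_aF=(F-F\circ\omega_a)/2$, and define
\begin{equation*}
d_a=\frac{\nabla_au}{m_a},
\end{equation*}
where $m_a$ is the product of the lengths of the two blocks. Then $d_a\circ\omega_a=-d_a$. The computation that gave \eqref{bochner}, applied for each value of $|S|$, yields
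\begin{equation}\label{exact}
\Bigl\langle\sum_ad_a\Bigr\rangle=0,\qquad
\Bigl\langle\Bigl(\sum_ad_a\Bigr)^2\Bigr\rangle=\Bigl\langle\sum_{a\geq1}q_a+\sum_{|a-b|\geq2}q_{ab}\Bigr\rangle.
\end{equation}
Here $q_{ab}=(\nabla_a\nabla_bu)^2/(m_am_b)$, and $q_a$ is the average of $\frac12(d_{a-1}^2+d_a^2)+2d_{a-1}d_a$ over the orbit of the group generated by $\omega_{a-1}$ and $\omega_a$.

If the $a$th unmarked gap is gap $i$ of $\pi$, put $e_a=d_a-\delta_i$. Since $\delta_i=0$ at marked gaps,
\begin{equation}\label{sumd}
\sum_ad_a=f+\sum_ae_a.
\end{equation}
The values $e_a$, $q_a$ and $q_{ab}$ are determined by $\pi$ and by the positions of the two, three or four blocks involved. If these blocks are all single letters, then $e_a=0$, while $q_a$ and $q_{ab}$ are the corresponding terms of $\Gamma$.

\begin{lemma}\label{errors}
We have $|e_a|\leq C\cE_I$ and $|q_a|\leq C\cE_I^2$, where in each case $I$ is the window occupied by the blocks involved.
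\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{local}. Let $u'$ be linear on the $I$-class, with associated function $\lambda$, and use primes for quantities built from $u'$. Each block is connected, so $\lambda$ is constant on it.

If $x$ and $y$ are the blocks to the left and right of gap $a$, then $d'_a=\lambda(y)-\lambda(x)$. Indeed, if the blocks can be exchanged, the exchange consists of $m_a$ adjacent transpositions, each contributing $\lambda(y)-\lambda(x)$ to $\nabla_au'$. If they cannot, both sides vanish. Hence $e'_a=0$, which gives the first bound.

The same formula shows that $\nabla_{a-1}d'_a=-\frac12d'_{a-1}$ and $\nabla_ad'_{a-1}=-\frac12d'_a$. Since $d_{a-1}=\nabla_{a-1}d_{a-1}$ and $d_a=\nabla_ad_a$, the polarization of $q_a$ at $(u,u')$ is the orbit average of
\begin{equation*}
d_{a-1}\bigl(\tfrac12d'_{a-1}+\nabla_{a-1}d'_a\bigr)+d_a\bigl(\tfrac12d'_a+\nabla_ad'_{a-1}\bigr).
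\end{equation*}
This is zero for every $u$, which gives the second bound.
\end{proof}

\subsection{The left sides of the identities}
Fix $\pi$. Let $p$ range over the pairs of adjacent windows that can occur as blocks of $\pi$. Write $r(p)$ for the number of gaps inside the two blocks and $e_p$ for the corresponding value of $e_a$. Recall that $e_p=0$ if $r(p)=0$. Define
\begin{equation*}
\cT u=\frac1{\sqrt n}\sum_{r(p)=1}e_p.
\end{equation*}
This operator does not depend on $\xi$. There are $\cO(n)$ pairs, so Lemma \ref{errors} gives
\begin{equation}\label{esum}
\sum_pe_p^2\leq CR,\qquad \sum_p|e_p|\leq C\sqrt{nR}.
\end{equation}
In particular, $(\cT u)^2\leq CR$. By Lemma \ref{weight} and \eqref{esum},
\begin{align*}
\sum_S\alpha^{|S|}&=t^B+\cO(n^{-1/2}),\\
\sum_S\alpha^{|S|}\sum_ae_a&=t^B\,\ii\xi\,\cT u+\cO(n^{-1/2})\sqrt R,\\
\sum_S\alpha^{|S|}\Bigl(\sum_ae_a\Bigr)^2&=t^B(\ii\xi\,\cT u)^2+\cO(n^{-1/2})R.
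\end{align*}

To see the last line, expand the square as a sum over $p$ and $p'$. Each $p$ overlaps $\cO(1)$ pairs $p'$, and a nonzero product $e_pe_{p'}$ has weight $\cO(|\alpha|)$. So overlapping pairs contribute $\cO(n^{-1/2})R$. For disjoint pairs with $e_pe_{p'}\neq0$, the weight is $t^B(\ii\xi)^2/n+\cO(n^{-3/2})$ if $r(p)=r(p')=1$, and $\cO(n^{-3/2})$ otherwise. These errors add up to $\cO(n^{-3/2})\,nR$. Restoring the overlapping pairs in the main term costs $\cO(n^{-1})R$.

Combining the three estimates with \eqref{sumd} and \eqref{Rbound}, we obtain
\begin{equation}\label{left}
\Bigl\langle\Bigl(\sum_ad_a\Bigr)^j\Bigr\rangle=\E\bigl[t^B(f+\ii\xi\,\cT u)^j\bigr]+\cO(n^{-1/2})\|f\|^j,\qquad j=1,2.
\end{equation}
The case $j=1$ and the first identity in \eqref{exact} prove \eqref{first}.

\subsection{The right side of the second identity}
We again sum over $S$ with the positions of the blocks fixed. When all the blocks involved are single letters, we get the nonnegative terms of $\Gamma$, each with weight $t^B(1+\cO(n^{-1/2}))$. By \eqref{bochner}, they contribute $\E[t^B\Gamma]+\cO(n^{-1/2})\|f\|^2$.

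Every other term has weight $\cO(n^{-1/2})$. By Lemma \ref{errors} and \eqref{Rbound}, the remaining terms $q_a$ contribute $\cO(n^{-1/2})\|f\|^2$.

Finally, consider a remaining term $q_{ab}$. It vanishes unless both exchanges are possible. In that case each exchange is a product of at most nine maps $\tau_i$, and the two products act in disjoint windows. Telescoping along both products writes $\nabla_a\nabla_bu$ as a sum of at most $81$ values of functions $\Delta_i\Delta_ju$, where $i$ and $j$ are gaps inside the two windows. In particular, $|i-j|\geq2$. These values are taken at images of $\pi$ under products of the maps $\tau_l$ that depend only on the positions of the blocks. Such products preserve the uniform measure, and each pair $(i,j)$ arises from boundedly many positions. So these terms contribute at most
\begin{equation*}
\cO(n^{-1/2})\sum_{|i-j|\geq2}\E(\Delta_i\Delta_ju)^2=\cO(n^{-1/2})\|f\|^2.
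\end{equation*}

With \eqref{exact} and \eqref{left}, this shows that
\begin{equation*}
\E\bigl[t^B(f+\ii\xi\,\cT u)^2\bigr]=\E[t^B\Gamma]+\cO(n^{-1/2})\|f\|^2,
\end{equation*}
which is \eqref{second} for $w(x)=e^{\ii\xi x}$. \hfill$\Box$

\begin{thebibliography}{BCDP06}

\bibitem[AJ24]{AJ}
P.~Alexandersson and A.~Jal.
Rook matroids and log-concavity of $P$-Eulerian polynomials.
arXiv:2410.00127, 2024.

\bibitem[BCDP06]{BC}
A.-S. Boudou, P.~Caputo, P.~Dai~Pra, and G.~Posta.
Spectral gap estimates for interacting particle systems via a Bochner-type identity.
{\em Journal of Functional Analysis}, 232:222--258, 2006.

\bibitem[BH+26]{BH}
B.~Braun, M.~Hlavacek, C.~J. Meza, S.~Morales, and A.~R. Vindas-Mel\'endez.
Ehrhart $h^*$-distributions.
arXiv:2607.15886, 2026.

\bibitem[BJ26]{BJ}
B.~Braun and A.~Jal.
Order polytopes of generalized snake posets are $h^*$-real-rooted.
arXiv:2607.00922, 2026.

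\bibitem[BL76]{BL}
H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation.
{\em Journal of Functional Analysis}, 22:366--389, 1976.

\bibitem[Bor74]{Bo}
C.~Borell.
Convex measures on locally convex spaces.
{\em Arkiv f\"or Matematik}, 12:239--252, 1974.

\bibitem[Br\"a04a]{Br1}
P.~Br\"and\'en.
Counterexamples to the Neggers--Stanley conjecture.
{\em Electronic Research Announcements of the American Mathematical Society}, 10:155--158, 2004.

\bibitem[Br\"a04b]{Br2}
P.~Br\"and\'en.
Sign-graded posets, unimodality of $W$-polynomials and the Charney--Davis conjecture.
{\em Electronic Journal of Combinatorics}, 11(2):R9, 2004.

\bibitem[Bre89]{Bre}
F.~Brenti.
Unimodal, log-concave and P\'olya frequency sequences in combinatorics.
{\em Memoirs of the American Mathematical Society}, 81(413), 1989.

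\bibitem[EHS89]{EHS}
P.~Edelman, T.~Hibi, and R.~P. Stanley.
A recurrence for linear extensions.
{\em Order}, 6:15--18, 1989.

\bibitem[FS70]{FS}
D.~Foata and M.-P. Sch\"utzenberger.
{\em Th\'eorie g\'eom\'etrique des polyn\^omes eul\'eriens}.
Lecture Notes in Mathematics 138. Springer, 1970.

\bibitem[Har67]{Ha}
L.~H. Harper.
Stirling behavior is asymptotically normal.
{\em The Annals of Mathematical Statistics}, 38:410--414, 1967.

\bibitem[Kna88]{Kn}
S.~Knabe.
Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets.
{\em Journal of Statistical Physics}, 52:627--638, 1988.

\bibitem[LLO25]{LLO}
J.~Leake, K.~Lindberg, and S.~Oveis~Gharan.
Optimal trickle-down theorems for path complexes via $\mathcal{C}$-Lorentzian polynomials with applications to sampling and log-concave sequences.
arXiv:2503.01005, 2025.

\bibitem[Neg78]{Ne}
J.~Neggers.
Representations of finite partially ordered sets.
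{\em Journal of Combinatorics, Information and System Sciences}, 3:113--133, 1978.

\bibitem[\"Ozd19]{Oz}
A.~\"Ozdemir.
Martingales and descent statistics.
arXiv preprint, 2019.

\bibitem[Pet75]{Pet}
V.~V. Petrov.
{\em Sums of independent random variables}.
Springer, 1975.

\bibitem[RW05]{RW}
V.~Reiner and V.~Welker.
On the Charney--Davis and Neggers--Stanley conjectures.
{\em Journal of Combinatorial Theory Series A}, 109:247--280, 2005.

\bibitem[Sim84]{Si}
R.~Simion.
A multiindexed Sturm sequence of polynomials and unimodality of certain combinatorial sequences.
{\em Journal of Combinatorial Theory Series A}, 36:15--22, 1984.

\bibitem[Sta86]{St86}
R.~P. Stanley.
Two poset polytopes.
{\em Discrete and Computational Geometry}, 1:9--23, 1986.

\bibitem[Sta12]{EC}
R.~P. Stanley.
{\em Enumerative Combinatorics, Volume 1}.
Cambridge University Press, second edition, 2012.

\bibitem[Ste07]{Ste}
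J.~R. Stembridge.
Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge.
{\em Transactions of the American Mathematical Society}, 359:1115--1128, 2007.

\bibitem[SvH19]{SvH}
Y.~Shenfeld and R.~van Handel.
Mixed volumes and the Bochner method.
{\em Proceedings of the American Mathematical Society}, 147:5385--5402, 2019.

\bibitem[Tor26]{To}
E.~Torres.
Real-rootedness and log-concavity of zigzag Eulerian polynomials.
arXiv:2611.22110, 2026.

\bibitem[Wag92]{Wa}
D.~G. Wagner.
Enumeration of functions from posets to chains.
{\em European Journal of Combinatorics}, 13:313--324, 1992.

\end{thebibliography}

\end{document}
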